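\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}
\newcommand{\co}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fI}{\mathfrak I}
\newcommand{\bbX}{\mathbb X}
\newcommand{\bbL}{\mathbb L}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbK}{\mathbb K}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bU}{\mathbf U}
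\newcommand{\bR}{\mathbf R}
\newcommand{\one}{\mathbf 1}
\newcommand{\vx}{{\vec x}}
\newcommand{\vy}{{\vec y}}
\newcommand{\vc}{{\vec c}}
\newcommand{\vw}{{\vec\omega}}
\newcommand{\vxp}{{\vec x\,'}}
\newcommand{\whI}{\widehat I}
\newcommand{\wR}{\widetilde R}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Line bundle mutations and Lusztig's symmetries]
{Mutations of line bundles on weighted projective lines
and Lusztig's symmetries: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deng, Ruan and Xiao proved that mutation functors of line bundles on a
weighted projective line realize the simple reflections, Tits'
automorphisms and Lusztig's symmetries of the associated star shaped
quiver. We give a short proof of these results. The maps which identify
the quantum group with the double composition algebras of perpendicular
categories turn out to be the Ringel--Green isomorphisms composed with
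explicit braids and signs. This reduces the quantum statement to an
identity in the braid group of a linear quiver, and removes the need for
quantum loop algebras and for specialization at $v=1$. The resulting
formula holds for all line bundles and corrects two signs in the original
statement.
\end{abstract}

\maketitle

\section{Introduction}

Geigle and Lenzing \cite{GL87} attached to a weighted projective line
$\bbX$ a hereditary category $\coh\bbX$, whose numerical invariants are
governed by a star shaped quiver $Q$. Crawley-Boevey \cite{CB} described
the classes of its indecomposable objects by the roots of the loop algebra
of the Kac--Moody algebra $\fg$ of $Q$. The Hall algebra of $\coh\bbX$ was
related to the quantum loop algebra of $\fg$ by Schiffmann \cite{Sch}, and
its Drinfeld double was studied by Burban and Schiffmann \cite{BS} and by
Dou, Jiang and Xiao \cite{DJX}.

By the work of Ringel, Green and Xiao \cite{R90,Gr,X}, the quantum group
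$\bU$ of $\fg$ is the double composition algebra of $Q$. Sevenhant and Van
den Bergh \cite{SV99} and Xiao and Yang \cite{XY} showed that, in this
model, the reflection functors of \cite{BGP} become Lusztig's symmetries.
Such functors exist only at sinks and sources. Deng, Ruan and Xiao
\cite{DRX} reached all vertices of $Q$ by using instead Bondal's mutation
functors
\[
\bR_\vx\colon D^b(\co(\vx)^\perp)\lra D^b({}^\perp\co(\vx)).
\]
These induce automorphisms $R_\vx$, $\Xi_\vx$ and $\Theta_\vx$ of the root
lattice, of $\fg$ and of $\bU$. The main results of \cite{DRX}, Theorems
3.7, 4.21 and 5.11 there, express every simple reflection, Tits'
automorphism and Lusztig symmetry in terms of them.

The last of these is the deepest, and the only proof we know is the
original one. It needs isomorphisms $\rho$ from $\bU$ to the double
composition algebras of the perpendicular categories. In \cite{DRX} these
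come from the quantum loop algebra, and their injectivity is deduced from
the Lie algebra case by specialization at $v=1$. The automorphisms
$\Theta_\vx$ and certain products of Lusztig's symmetries are then
evaluated on all generators and compared.

Our main observation is that each $\rho$ is, up to signs, a Ringel--Green
isomorphism composed with an explicit product of Lusztig's symmetries. This
shows at once that $\rho$ exists and is bijective. Moreover, in the
Ringel--Green coordinates all the functors $\bR_\vx$ induce one and the
same Coxeter element of the braid group. What is left is a short identity
between braids. In the Lie algebra case we do not compute the automorphisms
at all: commuting with the shift functor forces them to be the expected
ones up to sign.

The idea of obtaining Drinfeld generators from braid group operators is
Beck's \cite{Be}, and our braids are the finite parts of his translations
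by fundamental coweights in type $A$. The Coxeter element is what
\cite{SV99,XY} predict, although we verify it directly. The constructions
and the statements are those of \cite{DRX}, and Proposition \ref{Phi}
shortens an argument given there. We use no result proved in \cite{DRX},
and the general theorems we quote are among its inputs as well. Two signs
in its Theorem 5.11 have to be changed; see Remark \ref{signs}.

Section 2 fixes notation. Sections 3, 4 and 5 treat simple reflections,
Tits' automorphisms and Lusztig's symmetries in turn, and Section 5 does
not depend on Section 4. The two calculations with braids are in Appendix
A. References to \cite{DRX} follow its arXiv version of November 2017.

\section{Preliminaries}

We collect standard facts from \cite{GL87,Kac,L} and introduce the class of
homomorphisms with which we work. Maps are composed from right to left.

\subsection{}
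Let $\bbX$ be a weighted projective line over a field $\bbF$ with weights
$p_1,\dots,p_t$. Deleting a weight $1$ does not change $\coh\bbX$, so we
assume $p_i\geq2$. The group $\bbL$ is generated by
$\vx_1,\dots,\vx_t,\vc$ subject to $p_i\vx_i=\vc$. We always write
$\vx\in\bbL$ in its normal form
\[
\vx=\sum_i l_i\vx_i+l\vc,\qquad 0\leq l_i<p_i.
\]
The category $\coh\bbX$ is hereditary, and Serre duality reads
$D\Ext^1(X,Y)\cong\Hom(Y,X(\vw))$ with $\vw=(t-2)\vc-\sum_i\vx_i$. Put
\[
\vxp=\vx-\vw .
\]
The $i$-th coefficient of $\vxp$ is $l_i+1$ modulo $p_i$.

The exceptional simple sheaves $S_{ij}$, $j\in\bbZ/p_i$, satisfy
$S_{ij}(\vx)=S_{i,j+l_i}$. We have $\Hom(\co,S_{ij})\neq0$ only for $j=0$,
and $\Ext^1(S_{ij},\co)\neq0$ only for $j=1$. Let $S_{ij}^{(m)}$ be the
uniserial sheaf of length $m$ with top $S_{ij}$ and socle $S_{i,j-m+1}$.
There are exact sequences
\begin{equation}\label{ses}
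0\lra\co(\vx)\lra\co(\vx+m\vx_i)\lra S_{i,l_i+m}^{(m)}\lra0 .
\end{equation}
The bundle $\bigoplus_{0\leq\vy\leq\vc}\co(\vy)$ is tilting, and its
endomorphism algebra is a canonical algebra.

\subsection{}
The quiver $Q$ has vertex set $I=\{\star\}\cup\whI$, where
$\whI=\{ij\mid 1\leq i\leq t,\ 1\leq j<p_i\}$, and arrows $ij\to i,j-1$.
Here $i0$ stands for $\star$. Let $\alpha_\nu$ ($\nu\in I$) be the simple
roots in $\bbZ I$, let $(-,-)$ be the symmetric Euler form, and let $W$ be
the Weyl group. The reflection in a real root $\beta$ is $r_\beta$, and
$r_\nu=r_{\alpha_\nu}$. With $\delta=[\co(\vc)]-[\co]$ there is an isometry
\[
K_0(\coh\bbX)/\bbZ\delta=\bbZ I,\qquad
[\co]\mapsto\alpha_\star,\quad [S_{ij}]\mapsto\alpha_{ij}\quad(ij\in\whI).
\]
It sends $[\co(j\vx_i)]$ to
$\beta_{ij}=\alpha_{i0}+\dots+\alpha_{ij}$ for $0\leq j<p_i$.

Let $\fg$ be the complex Lie algebra with generators $e_\nu,f_\nu,h_\nu$
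and the Chevalley--Serre relations of $Q$, and extend
$h_{\alpha_\nu}=h_\nu$ additively to $h_\alpha$. Its Chevalley involution
$\iota$ sends $e_\nu\mapsto-f_\nu$ and $h_\alpha\mapsto-h_\alpha$. Tits'
automorphisms are
\[
n_\nu=\exp(\ad e_\nu)\exp(\ad(-f_\nu))\exp(\ad e_\nu).
\]

For $\bbF=\bbF_q$ put $v=\sqrt q$. Let $\bU$ be the complex algebra with
generators $E_\nu,F_\nu,K_\alpha$ ($\alpha\in\bbZ I$), subject to
$K_0=1$, $K_\alpha K_\beta=K_{\alpha+\beta}$, the quantum Serre relations,
and
\[
K_\alpha E_\nu=v^{(\alpha,\alpha_\nu)}E_\nu K_\alpha,\quad
K_\alpha F_\nu=v^{-(\alpha,\alpha_\nu)}F_\nu K_\alpha,\quad
[E_\mu,F_\nu]=\delta_{\mu\nu}\frac{K_\nu-K_\nu^{-1}}{v-v^{-1}},
\]
where $K_\nu=K_{\alpha_\nu}$. It has an involutive algebra automorphism
$\iota$ with $E_\nu\mapsto-v^{-1}F_\nu$ and $K_\alpha\mapsto K_{-\alpha}$.
We write
\[
[x,y]_v=xy-vyx,\qquad [x_1,\dots,x_n]_v=[x_1,[x_2,\dots,x_n]_v]_v,
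\qquad [x]_v=x.
\]

\subsection{}
Each algebra to which we apply the following definition is
$\bbZ I$-graded, and has an involution $\iota$ and distinguished elements
$h_\alpha$ (Lie case) or $K_\alpha$ (quantum case) for $\alpha\in\bbZ I$.
A homomorphism is \emph{admissible of type} $w\in\Aut(\bbZ I)$ if it
commutes with $\iota$, maps degree $\alpha$ to degree $w\alpha$, and sends
$h_\alpha$ to $h_{w\alpha}$, or $K_\alpha$ to $K_{w\alpha}$. An admissible
isomorphism out of $\bU$ is determined by its values on the $E_\nu$. Indeed,
their degrees give the type, and $F_\nu=-v\iota(E_\nu)$.

A character $\chi\colon\bbZ I\to\{\pm1\}$ acts on degree $\alpha$ by the
scalar $\chi(\alpha)$. This is an admissible automorphism of type $1$,
called a \emph{sign}. If $\varphi$ has type $w$, then
\begin{equation}\label{move}
\chi\,\varphi=\varphi\,(w^*\chi),\qquad\text{where }
(w^*\chi)(\alpha)=\chi(w\alpha).
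\end{equation}
The sign $\epsilon_\nu$ is $-1$ on $\alpha_\nu$ and $1$ on the other simple
roots.

Tits' automorphism $n_\nu$ is admissible of type $r_\nu$. It commutes with
$\iota$ because $\exp(e)\exp(-f)\exp(e)=\exp(-f)\exp(e)\exp(-f)$ in $SL_2$.

In the quantum case, for $x$ of degree $\alpha$ put
\[
x^\flat=v^{-1}\iota(x)K_\alpha .
\]
The operation $\flat$ is injective on homogeneous elements and commutes
with all admissible homomorphisms. Lusztig's symmetry $T_\nu=T'_{\nu,1}$ is
the admissible automorphism of $\bU$ of type $r_\nu$ with
\begin{equation}\label{T}
T_\nu(E_\mu)=\begin{cases}
E_\nu^\flat=-K_\nu F_\nu,&\mu=\nu;\\
[E_\mu,E_\nu]_v,&\text{$\mu,\nu$ adjacent};\\
E_\mu,&\text{otherwise}.
\end{cases}
\end{equation}
(The usual values $-E_\nu K_\nu^{-1}$, $[F_\nu,F_\mu]_{v^{-1}}$, $F_\mu$ of
$T_\nu(F_\mu)$ say exactly that $T_\nu$ commutes with $\iota$.) By
\cite[Ch.~37, 39]{L}, the $T_\nu$ satisfy the braid relations, and
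\begin{equation}\label{TT}
T_\nu T_\mu(E_\nu)=E_\mu\qquad\text{for adjacent }\mu,\nu.
\end{equation}

\section{Mutations and simple reflections}

In this section we describe the perpendicular categories of a line bundle
and the action of mutation on their Grothendieck groups. The material is
essentially known \cite{GL91,Bo}, and we include the short proofs.

\subsection{}
Let $\cA_\vx=\co(\vx)^\perp$ consist of the sheaves $X$ with
$\Hom(\co(\vx),X)=0=\Ext^1(\co(\vx),X)$. It is an exact abelian subcategory
of $\coh\bbX$, closed under extensions. Define ${}^\perp\co(\vx)$ dually.
Serre duality gives
\[
{}^\perp\co(\vx)=\cA_\vxp .
\]
Hence every construction has to be made only for right perpendicular
categories.

\begin{Lem}\label{perp}
The category $\cA_\vx$ is equivalent to $\operatorname{mod}\bbF Q$, with
simple objects
\[
L^\vx_\star=\co(\vx-\vc),\qquad L^\vx_{ij}=S_{i,l_i+j}\quad(ij\in\whI).
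\]
The map $K_0(\cA_\vx)\to K_0(\coh\bbX)/\bbZ\delta=\bbZ I$ is bijective, and
there is $w_\vx\in W$ such that it sends $[L^\vx_\nu]$ to
$w_\vx(\alpha_\nu)$ for all $\nu$.
\end{Lem}

\begin{proof}
After a twist we may take $\vx=\vc$ in the first claim. For
$0\leq\vy<\vc$ the bundle $\co(\vy)$ lies in $\cA_\vc$. It is projective
there, since it embeds in $\co(\vc)$ and $\Ext^1(-,X)$ is right exact. An
object of $\cA_\vc$ receiving no map from these bundles is perpendicular to
the tilting bundle, hence zero. So their sum is a projective generator. Its
endomorphism algebra is the canonical algebra without its last vertex,
which is $\bbF Q$. The simple objects are read off from \eqref{ses}.

The other claims are clear for $\vx=\vc$, with $w_\vc=1$. They follow in
general because the twist by $\vx_i$ fixes $\delta$ and acts on $\bbZ I$ as
$r_{i1}r_{i2}\cdots r_{i,p_i-1}\in W$.
\end{proof}

From now on we identify each $K_0(\cA_\vx)$ with $\bbZ I$ by this bijection.

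\subsection{}
The right mutation \cite{Bo} is a triangle equivalence
$\bR_\vx\colon D^b(\cA_\vx)\to D^b(\cA_\vxp)$ with triangles
\begin{equation}\label{triangle}
\bR_\vx X\lra X\lra\bigoplus_nD\Hom(X,\co(\vx)[n])\otimes\co(\vx)[n]\lra .
\end{equation}
It sends an indecomposable sheaf to an object $Y$ or $Y[-1]$ with $Y$ a
sheaf. The twist by $\vx$ carries $\bR_0$ to $\bR_\vx$. We need only three
values:
\begin{equation}\label{values}
\begin{gathered}
\bR_0\,\co(-\vc)=\co(\vc)[-1],\qquad
\bR_0\,\co(\vx_i-\vc)=S_{i0}^{(p_i-1)}[-1],\\
\bR_0\,S_{ij}=S_{ij}\quad(2\leq j<p_i).
\end{gathered}
\end{equation}
The first comes from $0\to\co(-\vc)\to\co^2\to\co(\vc)\to0$ and the second
from \eqref{ses}. The third holds because $S_{ij}\in{}^\perp\co$. Let
$R_\vx\in\Aut(\bbZ I)$ be induced by $\bR_\vx$.

\begin{Thm}\label{Weyl}
The map $R_\vx$ is the reflection in the class of $\co(\vx)$. In
particular,
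\[
R_0=r_\star,\qquad
R_{(j-1)\vx_i}R_{j\vx_i}R_{(j-1)\vx_i}=r_{ij}\quad(ij\in\whI).
\]
\end{Thm}

\begin{proof}
For $X\in\cA_\vx$ the Euler form satisfies $\langle\co(\vx),X\rangle=0$. So
\eqref{triangle} gives $[\bR_\vx X]=[X]-(X,\co(\vx))[\co(\vx)]$. The triple
product is therefore the reflection in
$r_{\beta_{i,j-1}}(\beta_{ij})=\beta_{ij}-\beta_{i,j-1}=\alpha_{ij}$.
\end{proof}

\section{Hall Lie algebras and Tits' automorphisms}

Here $\bbF$ is finite. We identify $\fg$ with a quotient of the composition
Lie algebra of $\bbX$, and deduce the statement on Tits' automorphisms from
Theorem \ref{Weyl} by a rigidity argument.

\subsection{}
For a finite extension $\bbK$ of $\bbF$, consider the Lie algebra over
$\bbZ/(|\bbK|-1)$ attached to the root category $D^b(\coh\bbX_\bbK)/[2]$ in
\cite{PX,LP}; see also \cite[\S2]{CB}. It has a basis formed by the symbols
$u_X$, with $X$ indecomposable, and the elements $h_\alpha=-1\otimes\alpha$,
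with $\alpha$ in a basis of $K_0(\coh\bbX)$. Its bracket counts triangles,
and $[u_{X[1]},u_X]=h_{[X]}$ for exceptional $X$. In the product of these
algebras over all $\bbK$, take the Lie subring generated by the $h_\alpha$
and the $\one_X=(u_{X\otimes\bbK})_\bbK$ with $X$ exceptional. Its tensor
product with $\bbC$ is the \emph{composition Lie algebra} $\fL$. It is
graded by $K_0(\coh\bbX)$, hence also by $\bbZ I$, and the shift induces an
involution $\iota$.

Let $\fL_\vx\subset\fL$ be generated by the $\one_X$ and $\one_{X[1]}$ with
$X\in\cA_\vx$ exceptional. The equivalence $\bR_\vx$ induces an admissible
isomorphism of type $R_\vx$,
\[
\Upsilon_\vx\colon\fL_\vx\lra\fL_\vxp,\qquad
\one_X\mapsto\one_{\bR_\vx X}.
\]

Let $\cL\fg$ be generated by a central element $c$ and by
$e_{\nu r},f_{\nu r},h_{\nu r}$ ($\nu\in I$, $r\in\bbZ$), of degrees
$\alpha_\nu+r\delta$, $-\alpha_\nu+r\delta$, $r\delta$. With
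$a=(\alpha_\mu,\alpha_\nu)$, the relations are
\begin{gather*}
[h_{\mu r},h_{\nu s}]=ra\,\delta_{r,-s}c,\qquad
[e_{\mu r},f_{\nu s}]=\delta_{\mu\nu}(h_{\nu,r+s}+r\delta_{r,-s}c),\\
[h_{\mu r},e_{\nu s}]=ae_{\nu,r+s},\quad
[h_{\mu r},f_{\nu s}]=-af_{\nu,r+s},\quad
[e_{\nu r},e_{\nu s}]=[f_{\nu r},f_{\nu s}]=0,\\
(\ad e_{\mu0})^{1-a}e_{\nu s}=(\ad f_{\mu0})^{1-a}f_{\nu s}=0
\quad(\mu\neq\nu).
\end{gather*}
We quote three results.

\begin{itemize}
\item[(L1)] \cite[Thm.~4.7]{PX} There is an isomorphism
$\Omega_\vx\colon\fg\to\fL_\vx$ with $e_\nu\mapsto\one_{L_\nu^\vx}$ and
$f_\nu\mapsto-\one_{L_\nu^\vx[1]}$. It is admissible of type $w_\vx$.

\item[(L2)] \cite[Prop.~7.3]{RZ} The $\one_X$ and $\one_{X[1]}$, with $X$
running through a complete exceptional sequence, generate $\fL$.

\item[(L3)] \cite[Thm.~2]{CB}, \cite[Prop.~8.4]{RZ} There is a graded
surjection $\pi\colon\cL\fg\to\fL$ with
\begin{gather*}
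e_{\star r}\mapsto\one_{\co(r\vc)},\quad
f_{\star,-r}\mapsto-\one_{\co(r\vc)[1]},\quad
e_{ij,0}\mapsto\one_{S_{ij}},\quad f_{ij,0}\mapsto-\one_{S_{ij}[1]},\\
h_{\nu0}\mapsto h_{\alpha_\nu},\qquad c\mapsto h_\delta.
\end{gather*}
For $r>0$ one has $\pi(h_{\nu,-r})=-\iota\pi(h_{\nu r})$, and the components
of $\pi(h_{ij,r})$ and $\pi(h_{\star r})$ are
\[
u_{S_{ij}^{(rp_i)}}-u_{S_{i,j-1}^{(rp_i)}}
\qquad\text{and}\qquad \sum_X d(X)u_X .
\]
The sum is over the indecomposable sheaves of class $r\delta$ with no
nonzero map to any $S_{ij}$, $ij\in\whI$, and $d(X)$ is the degree of the
point supporting $X$.
\end{itemize}

\subsection{}
Let $\fI$ be the ideal of $\fL$ generated by $\one_{\co(\vc)}-\one_\co$ and
$\one_{\co(\vc)[1]}-\one_{\co[1]}$. It is $\bbZ I$-graded and
$\iota$-stable, and it contains
$h_\delta=[\one_{\co(\vc)[1]},\one_{\co(\vc)}]-[\one_{\co[1]},\one_\co]$.
Hence the natural maps $\theta_\vx\colon\fL_\vx\to\fL/\fI$ are admissible of
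type $1$, and so is
\[
\Phi=\theta_\vc\,\Omega_\vc\colon\fg\lra\fL/\fI,\qquad
e_\star\mapsto\one_\co+\fI,\quad e_{ij}\mapsto\one_{S_{ij}}+\fI .
\]

\begin{Prop}\label{Phi}
The homomorphism $\Phi$ is bijective.
\end{Prop}

\begin{proof}
Suitably ordered, $\co$, $\co(\vc)$ and the $S_{ij}$ ($ij\in\whI$) form a
complete exceptional sequence. So $\Phi$ is onto by (L2).

The relations show that $\cL\fg$ is the sum of the subalgebra generated by
the $e_{\nu r}$, the subalgebra generated by the $f_{\nu r}$, and the span
of $c$ and the $h_{\nu r}$. Thus $(\cL\fg)_{r\delta}$ is spanned by the
$h_{\nu r}$, together with $c$ if $r=0$. These elements have linearly
independent images under $\pi$. This is clear for $r=0$, and by (L3) we may
otherwise take $r>0$. For $|\bbK|\geq t$ there is an ordinary point of
degree one. The uniserial sheaf of length $r$ at this point occurs only in
$\pi(h_{\star r})$, with coefficient $1$, and the remaining differences are
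visibly independent. So the coefficients of an integral relation are
divisible by $|\bbK|-1$ for all large $\bbK$, and vanish.

Let $\ev\colon\cL\fg\to\fg$ be the surjection which forgets the index $r$
and kills $c$. By the above, $\ev(\Ker\pi)$ is a $\bbZ I$-graded ideal of
$\fg$ which is zero in degree $0$. It is therefore zero by the Gabber--Kac
theorem \cite[\S1.5, Thm.~9.11]{Kac}. Hence $\ev$ factors through $\fL$.
The induced map kills the two generators of $\fI$ and gives a left inverse
of $\Phi$.
\end{proof}

\subsection{}
The next lemma is the familiar reason why Chevalley bases are unique up to
sign.

\begin{Lem}\label{rigid}
An admissible endomorphism $\varphi$ of $\fg$ of type
$r_{\nu_1}\cdots r_{\nu_s}$ equals $n_{\nu_1}\cdots n_{\nu_s}\chi$ for some
sign $\chi$. In particular, it is bijective.
\end{Lem}

\begin{proof}
Composing with $(n_{\nu_1}\cdots n_{\nu_s})^{-1}$, we may assume that the
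type is $1$. Then $\varphi(e_\nu)=a_\nu e_\nu$ for scalars $a_\nu$.
Applying $\iota$ gives $\varphi(f_\nu)=a_\nu f_\nu$, and
$\varphi(h_\nu)=h_\nu$ gives $a_\nu^2=1$.
\end{proof}

\begin{Thm}\label{Tits}
Each $\theta_\vx$ is an isomorphism. The automorphisms
$\Xi_\vx=\Phi^{-1}\theta_\vxp\Upsilon_\vx\theta_\vx^{-1}\Phi$ of $\fg$
satisfy, up to sign,
\[
\Xi_0=n_\star,\qquad
\Xi_{(j-1)\vx_i}\,\Xi_{j\vx_i}\,\Xi_{(j-1)\vx_i}=n_{ij}\quad(ij\in\whI).
\]
\end{Thm}

\begin{proof}
The map $\Phi^{-1}\theta_\vx\Omega_\vx$ is admissible of type $w_\vx\in W$,
so it is bijective by Lemma \ref{rigid}. Hence $\theta_\vx$ is bijective.
Now $\Xi_\vx$ is admissible of type $R_\vx$, and the equalities follow from
Theorem \ref{Weyl} and Lemma \ref{rigid}.
\end{proof}

The map $\Upsilon_\vx$ of \cite{DRX} is ours composed with the sign
$\epsilon_\star$. This does not affect the statement.

\section{Double Hall algebras and Lusztig's symmetries}

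In this section $\bbF=\bbF_q$ and $v=\sqrt q$. We write the isomorphisms
$\rho_\vx$ and the mutation isomorphisms as braids in the Ringel--Green
coordinates, and then multiply these braids.

\subsection{}
The Hall algebra of $\cA_\vx$ has multiplication
$u_Yu_X=v^{\langle Y,X\rangle}\sum_ZF^Z_{Y,X}u_Z$, where $F^Z_{Y,X}$ counts
the subobjects of $Z$ isomorphic to $X$ with quotient isomorphic to $Y$.
Its reduced Drinfeld double is generated by two copies $u_X^\pm$ of this
algebra and by the $K_\alpha$, $\alpha\in K_0(\cA_\vx)=\bbZ I$. We use the
conventions of \cite{DRX,BP}, so that
$[u_L^+,u_L^-]=(K_{[L]}-K_{[L]}^{-1})/(1-v^2)$ for simple $L$. The double is
graded by $\deg u^\pm_X=\pm[X]$. Its defining relations are symmetric in
the two copies, which gives an involution
$\iota\colon u_X^\pm\mapsto u_X^\mp$, $K_\alpha\mapsto K_{-\alpha}$.

The \emph{double composition algebra} $\cD_\vx$ is the subalgebra generated
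by the $K_\alpha$ and the $u_X^\pm$ with $X$ exceptional. Simple $X$ suffice
\cite[Cor.~3.6]{RZ}. To keep signs out of the calculation, put
\[
E_X=-u_X^+ .
\]
We quote two theorems.

\begin{itemize}
\item[(H1)] (Ringel, Green, Xiao \cite{R90,Gr,X}; see \cite{SV01} for the
specialization to $v=\sqrt q$.) There is an admissible isomorphism
$\Lambda_\vx\colon\bU\to\cD_\vx$ with
$\Lambda_\vx(E_\nu)=E_{L_\nu^\vx}$.

\item[(H2)] (Cramer \cite{Cr}, with the corrected proof of Burban and
Perniok \cite{BP}.) The equivalence $\bR_\vx$ induces an admissible
isomorphism $\wR_\vx\colon\cD_\vx\to\cD_\vxp$ of type $R_\vx$. For
exceptional $X$ it sends $u_X^\pm$ to $u_Y^\pm$ if $\bR_\vx X=Y$, and to
$v^{-1}u_Y^\mp K_{[Y]}^{\pm1}$ if $\bR_\vx X=Y[-1]$. That is, it sends $E_X$
to $E_Y$ or $E_Y^\flat$, respectively.
\end{itemize}

Call an object of $\cA_\vx$ \emph{thin} if it is indecomposable and has no
repeated composition factor in $\cA_\vx$. The only Hall numbers we need are
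those in the following well known identity of Ringel.

\begin{Lem}\label{thin}
If $0\to X\to Z\to Y\to0$ is an exact sequence of thin objects, then
$E_Z=[E_X,E_Y]_v$.
\end{Lem}

\begin{proof}
The supports of $X$ and $Y$ are disjoint subtrees of the tree $Q$, joined
by exactly one arrow. So $\Ext^1(Y,X)\cong\bbF$, while $\Ext^1(X,Y)$ and
both Hom spaces vanish. Each of $X\oplus Y$ and $Z$ has just one subobject
isomorphic to $X$. Hence $u_Xu_Y=u_{X\oplus Y}$ and
$u_Yu_X=v^{-1}(u_{X\oplus Y}+u_Z)$, so that $[u_X,u_Y]_v=-u_Z$.
\end{proof}

By Lemma \ref{perp} and \eqref{ses}, the sheaves $S^{(m)}_{i,l_i+m}$ with
$0<m<p_i$ and the line bundles $\co(\vx-\vc+\sum_i m_i\vx_i)$ with
$0\leq m_i<p_i$ are thin objects of $\cA_\vx$. In particular, in $\cD_\vx$,
\begin{equation}\label{uniserial}
E_{S^{(m)}_{i,l_i+m}}=[E_{S_{i,l_i+1}},\dots,E_{S_{i,l_i+m}}]_v
\qquad(0<m<p_i).
\end{equation}

\subsection{}
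Put $k=l-1+|\{i\mid l_i\neq0\}|$, so that $\co(k\vc)\in\cA_\vx$. For
$j=l_i\neq0$ consider the element of $\cD_\vx$
\[
\eta_{ij}^-=(-1)^{p_i-j}v^{-1}
[u^-_{S_{i,j-1}},\dots,u^-_{S_{i1}},u^-_{S_{i,j+1}},\dots,u^-_{S_{ip_i}}]_v
\,K_{ij}^{-1},
\]
which was introduced in \cite{DJX} as the image of a Drinfeld generator.
Consider the assignment $\rho_\vx$ given by
\begin{equation}\label{rho}
E_\star\mapsto u^+_{\co(k\vc)},\qquad
E_{ij}\mapsto\begin{cases}u^+_{S_{ij}},&j\neq l_i;\\
\eta^-_{ij},&j=l_i,\end{cases}
\end{equation}
together with $F_\nu\mapsto-v\iota\rho_\vx(E_\nu)$ and
$K_\alpha\mapsto K_\alpha$. Reversing the bracket shows that
$-v\iota(\eta_{ij}^-)$ is the element $\eta_{ij}^+$ of \cite[\S5.3]{DRX}.
Thus $\rho_\vx$ and $\rho_\vxp$ are the maps $\rho^r_\vx$ and $\rho^l_\vx$
of \cite[\S5.4]{DRX}. As in that paper, the indices of the $K$'s are read
modulo $\delta$. We do not assume that $\rho_\vx$ is a homomorphism.

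For $0\leq a\leq p_i$ define the braid
\[
P_{i,a}=\prod_{b=1}^{a}\bigl(T_{i,b+p_i-a-1}\cdots T_{i,b+1}T_{ib}\bigr),
\]
where $b$ increases from left to right. Thus $P_{i,0}=P_{i,p_i}=1$. These
braids involve only $T_{i1},\dots,T_{i,p_i-1}$, so they commute for
different $i$ and fix the generators on the other arms. Put
\[
P_\vx=\prod_iP_{i,l_i},\qquad
\varepsilon_\vx=\prod_{\nu\in I}\epsilon_\nu\cdot
\prod_i\epsilon_{i,l_i}^{\,l_i}.
\]

\begin{Prop}\label{factor}
The isomorphism $\Lambda_\vx P_\vx\colon\bU\to\cD_\vx$ sends $E_\star$ to
$E_{\co(k\vc)}$, sends $E_{ij}$ to $E_{S_{ij}}$ for $j\neq l_i$, and for
$j=l_i$ sends $E_{ij}$ to
\begin{equation}\label{eta}
[E_{S_{i,j-1}},\dots,E_{S_{i1}},E_{S_{i,j+1}},\dots,E_{S_{ip_i}}]_v^\flat .
\end{equation}
Consequently, $\rho_\vx$ extends to an isomorphism, namely
$\rho_\vx=\Lambda_\vx P_\vx\,\varepsilon_\vx$.
\end{Prop}

\begin{proof}
Since $\Lambda_\vx(E_{ia})=E_{S_{i,l_i+a}}$, the values on the $E_{ij}$ are
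given by Lemma \ref{A1}(1) and (3).

For $l_i\neq0$ put $m_i=p_i-l_i$ and $N_i=[E_{i1},\dots,E_{im_i}]_v$. By
Lemma \ref{A1}(2) we have $P_{i,l_i}(E_\star)=[E_\star,N_i]_v$. So
$P_\vx(E_\star)$ arises from $E_\star$ by applying $[-,N_i]_v$ once for each
such $i$. By \eqref{uniserial}, $\Lambda_\vx(N_i)=E_M$ with
$M=S^{(m_i)}_{i,l_i+m_i}$. After applying $\Lambda_\vx$ we start from
$E_{\co(\vx-\vc)}$, and by \eqref{ses} and Lemma \ref{thin} the bracket for
the arm $i$ replaces $E_{\co(\vy)}$ by $E_{\co(\vy+m_i\vx_i)}$. We end at
$\vx-\vc+\sum m_i\vx_i=k\vc$.

The bracket \eqref{eta} has $p_i-1$ entries and degree $-\alpha_{ij}$ before
$\flat$ is applied, so it equals $(-1)^{j+1}\eta_{ij}^-$. Hence
$\Lambda_\vx P_\vx\varepsilon_\vx$ takes the values \eqref{rho}. It is
admissible and preserves the degrees of the $E_\nu$, so it also has the
required values on $F_\nu$ and $K_\alpha$.
\end{proof}

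\subsection{}
All coefficients $l_i$ of $-\vw$ equal $1$. Therefore
$P_{-\vw}T_\star=\prod_i(T_{i,p_i-1}\cdots T_{i1})\,T_\star$ is a Coxeter
element.

\begin{Prop}\label{Coxeter}
For every $\vx\in\bbL$ we have
$\wR_\vx\Lambda_\vx=\Lambda_\vxp P_{-\vw}T_\star$.
\end{Prop}

\begin{proof}
The twist by $\vx$ carries $\Lambda_0$, $\Lambda_{-\vw}$, $\wR_0$ to
$\Lambda_\vx$, $\Lambda_\vxp$, $\wR_\vx$, so we may assume $\vx=0$. For
$-\vw$ we have $k=1$. By Proposition \ref{factor} and \eqref{uniserial}, the
map $\Lambda_{-\vw}P_{-\vw}$ sends
\[
E_\star\mapsto E_{\co(\vc)},\qquad
E_{i1}\mapsto E_{S_{i0}^{(p_i-1)}}^\flat,\qquad
E_{ij}\mapsto E_{S_{ij}}\quad(j\geq2).
\]
It suffices to show that $\varphi=\wR_0\Lambda_0T_\star^{-1}$ does the same.
We use (H2) and the three values \eqref{values}. Since
$T_\star(E_\star)=E_\star^\flat$,
\[
\varphi(E_\star)^\flat=\varphi(E_\star^\flat)=\wR_0(E_{\co(-\vc)})
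=E_{\co(\vc)}^\flat ,
\]
and we may cancel $\flat$. By \eqref{TT} we have
$T_\star^{-1}(E_{i1})=[E_\star,E_{i1}]_v$, so Lemma \ref{thin} gives
\[
\varphi(E_{i1})=\wR_0\bigl([E_{\co(-\vc)},E_{S_{i1}}]_v\bigr)
=\wR_0(E_{\co(\vx_i-\vc)})=E_{S_{i0}^{(p_i-1)}}^\flat .
\]
Finally, $\varphi(E_{ij})=\wR_0(E_{S_{ij}})=E_{S_{ij}}$ for $j\geq2$.
\end{proof}

\subsection{}
Following \cite{DRX}, define
$\Theta_\vx=\rho_\vxp^{-1}\wR_\vx\,\rho_\vx\in\Aut(\bU)$, and for
$0\leq j<p_i$ put
\[
\cJ_{ij}=T_\star T_{i1}\cdots T_{ij}\cdots T_{i1}T_\star,\qquad
\kappa_{ij}=\epsilon_{ij}\,\epsilon_\star^{\,j-1}
\prod_{h\neq i}\epsilon_{h1}^{\,j}.
\]
Thus $\cJ_{i0}=T_\star$ and $\kappa_{i0}=1$. We can now prove the main
theorem.

\begin{Thm}\label{main}
For every $\vx\in\bbL$,
\begin{equation}\label{general}
\Theta_\vx=\varepsilon_\vxp\cdot\prod_i(T_{i,l_i}\cdots T_{i1})\cdot
T_\star\cdot\prod_i(T_{i1}\cdots T_{i,l_i})\cdot\varepsilon_\vx .
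\end{equation}
In particular, $\Theta_0=T_\star$, and for $ij\in\whI$ we have
$\Theta_{j\vx_i}=\cJ_{ij}\,\kappa_{ij}$ and
\begin{equation}\label{inverse}
T_{ij}=\kappa_{i,j-1}\,\Theta_0^{(-1)^j}\cdots\Theta_{(j-1)\vx_i}^{-1}\,
\Theta_{j\vx_i}\,\Theta_{(j-1)\vx_i}^{-1}\cdots\Theta_0^{(-1)^j}\,
\kappa_{ij},
\end{equation}
where the exponents alternate.
\end{Thm}

\begin{proof}
Propositions \ref{factor} and \ref{Coxeter} give
\[
\Theta_\vx=\varepsilon_\vxp\,P_\vxp^{-1}P_{-\vw}\,T_\star P_\vx\,
\varepsilon_\vx .
\]
By Lemma \ref{A2}, $P_{i,l_i}=Y_i\,T_{i1}\cdots T_{i,l_i}$, where $Y_i$
commutes with $T_\star$ and
$P_{i,l_i+1}^{-1}P_{i,1}Y_i=T_{i,l_i}\cdots T_{i1}$. Moving the $Y_i$ to the
left of $T_\star$ proves \eqref{general}. The rest of the proof specializes
this formula and keeps track of signs.

Let $\vx=j\vx_i$ with $0\leq j<p_i$. The braid in \eqref{general} is
$T_{ij}\cdots T_\star\cdots T_{ij}$. It equals $\cJ_{ij}$ by induction on
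$j$, because $T_{ij}$ commutes with $T_{ia}$ for $a\leq j-2$ and
$T_{ij}T_{i,j-1}T_{ij}=T_{i,j-1}T_{ij}T_{i,j-1}$. Its type is
$r_{\beta_{ij}}$. Put $z=\prod_{h\neq i}\epsilon_{h1}$ and
$\epsilon_{ip_i}=1$. Then
\[
\varepsilon_\vxp\varepsilon_\vx=\epsilon_{ij}^{\,j}\epsilon_{i,j+1}^{\,j+1}z,
\qquad \varepsilon_\vxp(\beta_{ij})=(-1)^{j+1},\qquad
(-1)^{(\beta_{ij},-)}=\epsilon_\star\epsilon_{ij}\epsilon_{i,j+1}z .
\]
Moving $\varepsilon_\vxp$ to the right by \eqref{move}, we obtain
\[
\Theta_{j\vx_i}=\cJ_{ij}\,\epsilon_{ij}^{\,j}\epsilon_{i,j+1}^{\,j+1}z\,
(\epsilon_\star\epsilon_{ij}\epsilon_{i,j+1}z)^{j+1}=\cJ_{ij}\,\kappa_{ij}.
\]

For \eqref{inverse} we drop the index $i$, write
$\Theta_j=\Theta_{j\vx_i}$, and put
\[
\zeta=\epsilon_1z,\qquad A_j=T_0\cdots T_j\,\kappa_j,\qquad
B_j=T_j\cdots T_0\,\zeta^j .
\]
The type $b_j$ of $B_j$ sends $\alpha_0\mapsto-\beta_j$,
$\alpha_a\mapsto\alpha_{a-1}$ for $1\leq a\leq j$,
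$\alpha_{j+1}\mapsto\alpha_j+\alpha_{j+1}$, and
$\alpha_{h1}\mapsto\alpha_{h1}+\beta_j$ on the other arms. It fixes the
remaining simple roots. For $j\geq1$ we have
$\kappa_j(\beta_{j-1})=\kappa_{j-1}(\beta_j)=(-1)^{j-1}$, and evaluation on
simple roots gives
\[
b_{j-1}^*\kappa_j=\epsilon_0^{\,j-1}\epsilon_1^{\,j-1}\epsilon_jz
=\kappa_j\zeta^{j-1},\qquad
b_j^*\kappa_{j-1}=\epsilon_0^{\,j-1}\epsilon_1^{\,j}\epsilon_j
=\kappa_j\zeta^{j}.
\]
By \eqref{move} this means $\Theta_j=A_jB_{j-1}=A_{j-1}B_j$. Since
$A_0=B_0=\Theta_0$, induction yields
\[
A_{j-1}^{-1}=\Theta_0^{(-1)^j}\cdots\Theta_{j-1}^{-1},\qquad
B_{j-1}^{-1}=\Theta_{j-1}^{-1}\cdots\Theta_0^{(-1)^j}.
\]
So the word in the $\Theta$'s in \eqref{inverse} is
$A_{j-1}^{-1}\Theta_jB_{j-1}^{-1}=A_{j-1}^{-1}A_j=\kappa_{j-1}T_j\kappa_j$.
\end{proof}

\begin{Rem}\label{signs}
Theorem 5.11 of \cite{DRX} has $\kappa_{ij}\cJ_{ij}$ in place of
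$\cJ_{ij}\kappa_{ij}$. As $\kappa_{ij}(\beta_{ij})=(-1)^j$, the two agree
exactly when $j$ is even. The values on the generators $E_\nu$ listed in
its Propositions 5.9 and 5.10 give the order used here. In place of
\eqref{inverse} it has the single sign $\kappa_{ij}$, on the left. This
cannot hold for even $j$ and $t\geq2$. Indeed, for $h\neq i$ the word in
the $\Theta$'s sends $E_{h1}$ to $-E_{h1}$, whereas $T_{ij}$ and
$\kappa_{ij}$ fix $E_{h1}$. Finally, the factor $v^{-1}$ in (H2) is the one
in Cramer's theorem and in the calculations of \cite[\S5.5]{DRX}. It is
printed as $-v^{-1}$ in \S5.2 there.
\end{Rem}

\appendix
\section{Braids on a linear quiver}

Fix an arm $i$ and omit it from the notation. Thus the vertices are
$0=\star,1,\dots,p-1$. For $0\leq l\leq p$ and $m=p-l$ we have
\[
P_l=C_1C_2\cdots C_l,\qquad C_a=T_{a+m-1}\cdots T_{a+1}T_a .
\]
Only \eqref{T}, \eqref{TT} and the braid relations are used below.

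\begin{Lem}\label{A1}
Let $0<l<p$. Then
\begin{itemize}
\item[(1)] $P_l(E_c)=E_{c-l}$ for $l<c<p$, and $P_l(E_c)=E_{c+m}$ for
$0<c<l$;
\item[(2)] $P_l(E_0)=[E_0,E_1,\dots,E_m]_v$;
\item[(3)] $P_l(E_l)=[E_{p-1},\dots,E_{m+1},E_1,\dots,E_m]_v^\flat$.
\end{itemize}
\end{Lem}

\begin{proof}
By \eqref{T} and \eqref{TT},
\[
C_a(E_c)=\begin{cases}
[E_{a-1},E_a,\dots,E_{a+m-1}]_v,&c=a-1;\\
[E_a,\dots,E_{a+m-1}]_v^\flat,&c=a;\\
E_{c-1},&a<c<a+m;\\
[E_{a+m},E_{a+m-1}]_v,&c=a+m;\\
E_c,&\text{otherwise}.
\end{cases}
\]
This gives (2) and the first half of (1). For $0<c<l$ the factors $C_a$ with
$a>c+1$ fix $E_c$. Next,
\[
C_cC_{c+1}=(T_{c+m-1}T_{c+m})\cdots(T_{c+1}T_{c+2})(T_cT_{c+1})
\]
sends $E_c$ to $E_{c+m}$ by \eqref{TT}. The factors with $a<c$ fix
$E_{c+m}$. This completes (1).

For (3), note that $[x,y,z]_v=[y,x,z]_v$ whenever $xy=yx$. Hence for $a<l$,
\begin{align*}
C_a\bigl([E_{a+1},\dots,E_{a+m}]_v\bigr)
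&=[E_a,\dots,E_{a+m-2},E_{a+m},E_{a+m-1}]_v\\
&=[E_{a+m},E_a,\dots,E_{a+m-1}]_v ,
\end{align*}
while $C_a$ fixes $E_c$ for $c>a+m$. Start from
$C_l(E_l)=[E_l,\dots,E_{p-1}]_v^\flat$ and apply $C_{l-1},\dots,C_1$ in
turn. As these commute with $\flat$, we obtain (3).
\end{proof}

\begin{Lem}\label{A2}
For $0\leq l<p$ there is a word $Y$ in $T_2,\dots,T_{p-1}$ such that
\[
P_l=Y\,T_1\cdots T_l,\qquad P_1Y=P_{l+1}\,T_l\cdots T_1 .
\]
\end{Lem}

\begin{proof}
Put $Y=\prod_{a=1}^l(T_{a+m-1}\cdots T_{a+1})$. The last letter $T_a$ of
$C_a$ commutes with all later factors of $Y$, which gives the first
equality. Let $Y'$ be obtained from $Y$ by lowering every index by one. The
braid $P_1=T_{p-1}\cdots T_1$ satisfies $P_1T_c=T_{c-1}P_1$ for
$2\leq c<p$, so $P_1Y=Y'P_1$. By definition
$P_{l+1}=Y'\,T_{p-1}\cdots T_{l+1}$, and the second equality follows.
\end{proof}

\end{document}
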